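\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=28mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\LP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Cp}{cap}

\begin{document}
\title[Suppression of blow-up via general steady flows]{Suppression of blow-up in the Patlak-Keller-Segel system via general steady flows: a sharp criterion and the critical mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
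We study the parabolic-elliptic Patlak-Keller-Segel system advected by a steady incompressible flow $AV$ of large amplitude $A$. Let $M_*(V)$ be twice the best exponent in the Moser-Trudinger inequality restricted to the first integrals of $V$. We prove that a smooth planar Hamiltonian flow, whose stagnation set has null boundary, suppresses blow-up at every mass (with uniform bounds) if and only if $M_*(V)=\infty$ and no open set moves with a common period. There is an analogous criterion in three dimensions. For Morse or analytic planar flows without such open sets, and for a class of integrable 3-D flows, $M_*(V)$ is the exact critical mass and is computed explicitly. For example, $(\sin^3x_2,\sin x_1)$ suppresses blow-up at every mass, while $(\sin x_2,\sin x_1)$ fails above $8\pi$ at every amplitude. Couplings to the Stokes and Navier-Stokes equations are also treated.
\end{abstract}

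\maketitle
\tableofcontents

\section{Introduction}
We study the parabolic-elliptic Patlak-Keller-Segel (PKS) system in a strong steady flow:
\begin{equation}\label{pks}
\left\{
\begin{array}{l}
\partial_tn+(AV+u)\cdot\nabla n=\Delta n-\nabla\cdot(n\nabla c),\\
-\Delta c+c=n\quad\text{in }\Omega,\\
\partial_\nu n=\partial_\nu c=0\quad\text{on }\partial\Omega,\qquad n|_{t=0}=n_{\rm in}.
\end{array}
\right.
\end{equation}
Here $n$ is the cell density and $c$ is the chemoattractant. The domain $\Omega$ is the torus $\T^d=(\R/2\pi\mathbb Z)^d$, the channel $\T^{d-1}\times(-1,1)$, or a smooth bounded domain of $\R^d$, with $d\in\{2,3\}$. The steady field $V$ is smooth on $\overline\Omega$, divergence free and tangent to $\partial\Omega$, and $A\geq0$ is its amplitude. The field $u$ is the perturbation of the velocity caused by the cells; it is zero in Theorems \ref{thm1}--\ref{thm3}. Initial data are bounded and nonnegative, with mass $M=\int n_{\rm in}>0$.

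Without the flow, \eqref{pks} is the chemotaxis model of Patlak \cite{Pat} and Keller-Segel \cite{KS}. In two dimensions its critical mass is $8\pi$, or $4\pi$ in the presence of a boundary. Global existence below this value comes from the free energy and the Moser-Trudinger inequality or its dual, and blow-up above it comes from a virial argument; see Nagai-Senba-Yoshida \cite{NSY}, Nagai \cite{Nag} and Blanchet-Dolbeault-Perthame \cite{BDP}. In three dimensions any positive mass can blow up.

Kiselev-Xu \cite{KX} discovered that advection can prevent the singularity, for instance when $V$ is relaxation enhancing. Bedrossian-He \cite{BH} proved that nondegenerate shear flows suppress blow-up at every mass on $\T^2$, but only below a threshold on $\T^3$. Feng-Shi-Wang \cite{FSW} treated planar helical flows. Iyer-Xu-Zlato\v s \cite{IXZ} showed that a small dissipation time is sufficient, which covers cellular flows whose cells are small in terms of the data. For the system coupled with the Navier-Stokes equations, Zeng-Zhang-Zi \cite{ZZZ} considered the Couette flow. Cui-Wang \cite{CW} considered the Poiseuille flow in a channel, and Li-Xiang-Xu \cite{LXX} the same flow on $\T\times\R$. More recently, Cui-Wang-Wang-Wei \cite{CWWW} studied the mass threshold for the 3-D Couette flow, Chen-Cui-Wang-Zhang \cite{CCWZ} the fully parabolic system, and L.~Wang \cite{LW} the exterior Taylor-Couette flow, by comparison with the angular average. Suppression by buoyancy alone was found by Hu-Kiselev-Yao \cite{HKY}.

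These results concern particular flows or give sufficient conditions. For linear problems the effect of a large steady drift has been characterized. Berestycki-Hamel-Nadirashvili \cite{BHN} described the limit of the principal eigenvalue through the $H^1$ first integrals of $V$. Constantin-Kiselev-Ryzhik-Zlato\v s \cite{CKRZ} proved that $V$ is relaxation enhancing exactly when $V\cdot\nabla$ has no nonconstant $H^1$ eigenfunction. Berestycki-Kiselev-Novikov-Ryzhik \cite{BKNR} obtained a criterion of the same kind for the stationary explosion problem. For chemotaxis the answer has to be different, since a shear flow has many first integrals and still suppresses blow-up. In this paper we ask \emph{which steady flows suppress chemotactic blow-up, and what the critical mass is for those that do not}.

\begin{definition}\label{def:sup}
The flow $V$ \emph{suppresses blow-up at mass $M$} if there are $T_M,K_M$ with the following property. For every $n_{\rm in}$ of mass $M$ there are $A_0,K$ such that, for all $A\geq A_0$, the solution of \eqref{pks} is global and
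\[
\sup_{t\geq0}\|n(t)\|_{\infty}\leq K,\qquad \sup_{t\geq T_M}\|n(t)\|_{\infty}\leq K_M.
\]
\end{definition}

Let $\I=\{\varphi\in H^1(\Omega;\R):V\cdot\nabla\varphi=0\}$ be the space of first integrals, and set
\begin{equation}\label{Mstar}
M_*(V)=2\sup\Big\{\kappa\geq0:\ \sup_{\varphi\in\I,\ \|\varphi\|_{H^1}\leq1}\int_\Omega e^{\kappa\varphi^2}dx<\infty\Big\}\in[0,\infty].
\end{equation}
For $V=0$ on $\T^2$ this is the classical value $8\pi$. A constant flow on the torus has no effect on blow-up, whatever its first integrals are. Such rigid motions are excluded by the condition
\begin{equation}\label{N}\tag{N}
V\cdot\nabla f=i\lambda f,\quad f\in H^1(\Omega;\mathbb C),\quad\lambda\in\R\setminus\{0\}\quad\Longrightarrow\quad f=0.
\end{equation}

\begin{definition}\label{def:int}
Let $H\in C^\infty(\overline\Omega)$ be a first integral, locally constant on $\partial\Omega$, with $\nabla H\neq0$ a.e. A \emph{leaf} is a connected component of a level set of $H$ that meets neither $\partial\Omega$ nor $\{\nabla H=0\}$. We call $V$ \emph{integrable} if, for some such $H$, every $\varphi\in\I$ is a function of $H$ near each leaf.

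A \emph{core} is a compact connected set $Z$ of critical points, on which $H$ is constant, with an open neighborhood $B\Subset\Omega$ such that $|H-H(Z)|=s_0>0$ on $\partial B$ and $B\setminus Z$ is the union of leaves $\Sigma_s=B\cap\{|H-H(Z)|=s\}$, $0<s<s_0$. Put $B(s)=B\cap\{|H-H(Z)|<s\}$ and
\begin{equation}\label{MZ}
M(Z)=\lim_{s\to0}\frac{2}{|B(s)|}\int_{\Sigma_s}|\nabla H|\int_{\Sigma_s}\frac1{|\nabla H|}.
\end{equation}
An integrable flow has \emph{finite type} if there are disjoint cores $Z_1,\dots,Z_J$, $J\geq0$, such that the limits $M(Z_j)$ exist in $(0,\infty]$ and, for each small $s$, the leaves outside $\bigcup_jB_j(s)$ have $(d-1)$-dimensional measure bounded away from zero.
\end{definition}

For a planar flow with stream function $H$, the quotient in \eqref{MZ} is twice the circulation of a streamline, times its period, divided by the enclosed area.

Our first theorem is the criterion. Its first part assumes nothing about the geometry of the streamlines.

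\begin{theorem}\label{thm1}
Let $d\in\{2,3\}$ and let $V$ satisfy \eqref{N}.
\begin{enumerate}
\item[(i)] If $M_*(V)=\infty$, then $V$ suppresses blow-up at every mass.
\item[(ii)] Suppose that $V$ is integrable, or that $\Omega\subset\R^3$ is simply connected and the periodic and stagnation points of $V$ form a null set. Then $V$ does not suppress blow-up at any mass $M>M_*(V)$.
\end{enumerate}
\end{theorem}

The second theorem gives the exact critical mass.

\begin{theorem}\label{thm2}
Let $d\in\{2,3\}$ and let $V$ have finite type and satisfy \eqref{N}. Then $M_*(V)=\min_jM(Z_j)$, which is $\infty$ if $J=0$. Moreover:
\begin{enumerate}
\item[(i)] $V$ suppresses blow-up at every mass $M<M_*(V)$.
\item[(ii)] For every $M>M_*(V)$ and $\tau>0$ there is a smooth $n_{\rm in}$ of mass $M$ whose solutions, with lifespans $T_A$, satisfy
\[
\lim_{A\to\infty}\ \sup_{t<\min\{\tau,T_A\}}\|n(t)\|_\infty=\infty.
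\]
\end{enumerate}
\end{theorem}

In the plane these results become a classification. Let $X_t$ be the flow map of $V$. A \emph{rigid zone} is a nonempty open set on which $X_T={\rm id}$ for some $T>0$. A \emph{center} of $V=\nabla^\perp H$ is an isolated interior zero of $V$ at which $H$ has a local extremum.

\begin{theorem}\label{thm3}
Let $d=2$ and $V=\nabla^\perp H$, and assume that the boundary of $\{V=0\}$ is a null set.
\begin{enumerate}
\item[(i)] $V$ suppresses blow-up at every mass if and only if it has no rigid zone and $M_*(V)=\infty$. If there is no rigid zone, then \eqref{N} holds.
\item[(ii)] Suppose that each critical point of $H$ in $\overline\Omega$ either is nondegenerate or has a neighborhood where $H$ is real analytic and nonconstant. Then $V$ has finite type, with the centers $z_j$ as cores. Let $q_j\geq0$, of degree $k_j$, be the leading homogeneous Taylor polynomial of $|H-H(z_j)|$ at $z_j$. Then
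\[
M(z_j)=\frac4{k_j}\int_{\{q_j=1\}}|\nabla q_j|\quad\text{if $q_j$ is positive definite,}\qquad M(z_j)=\infty\quad\text{otherwise.}
\]
At a nondegenerate center, where $\pm\nabla^2H$ has eigenvalues $0<\lambda_1\leq\lambda_2$,
\[
M(z_j)=4\pi\frac{\lambda_1+\lambda_2}{\sqrt{\lambda_1\lambda_2}}=\frac{4\pi|\curl V(z_j)|}{\sqrt{\det\nabla V(z_j)}}.
\]
\item[(iii)] If $V$ has a rigid zone or a nondegenerate center, there is $M^\sharp<\infty$ such that, for each $M>M^\sharp$, a single smooth datum of mass $M$ blows up in finite time for every $A\geq0$. For a nondegenerate center one can take $M^\sharp=4\pi(1+\lambda_2/\lambda_1)$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:ex}
Let $\alpha,\beta>0$. On $\T^2$, the flow $(\alpha\sin x_2,\beta\sin x_1)$ has critical mass $4\pi(\alpha+\beta)/\sqrt{\alpha\beta}$. For the standard cellular flow $\alpha=\beta$ we have $M_*=M^\sharp=8\pi$, so no amplitude raises the classical threshold. The flow $(\sin^3x_2,\sin x_1)$ has vortices at the same points and suppresses blow-up at every mass. On $\T^3$, the integrable ABC flow $(\alpha\sin x_2,\beta\sin x_1,\beta\cos x_1-\alpha\cos x_2)$ has critical mass $8\pi^2(\alpha+\beta)/\sqrt{\alpha\beta}$. Theorem \ref{thm1}(i) also covers all relaxation enhancing flows, and all planar shear flows whose profile is constant on no interval.
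\end{remark}

\begin{remark}
For a Morse stream function there is a strict alternative. Either $V$ has no center and no rigid zone, and suppresses blow-up at every mass, or some smooth datum blows up at every amplitude. On $\T^2$ and on simply connected domains $H$ has an interior extremum, so the second case always occurs.
\end{remark}

\begin{remark}
The negative statements in Theorems \ref{thm1}, \ref{thm2} and \ref{thm3}(i) concern the uniform bounds of Definition \ref{def:sup}. Finite-time blow-up at fixed $A$ is proved only in Theorem \ref{thm3}(iii). In particular, for a noncircular vortex we do not know whether it occurs when $M_*<M\leq M^\sharp$. The case $M=M_*$ is not treated. The amplitude $A_0$ comes from compactness and is not explicit.
\end{remark}

The cells may also act on the fluid. Let $u_{\rm in}$ be smooth, divergence free and compatible with the boundary conditions. We consider two couplings, both with $\nabla\cdot u=0$. The first is the Stokes system, for $\partial\Omega\neq\emptyset$, any $V$ and any smooth potential $\phi$:
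\begin{equation}\label{stokes}
\partial_tu+\nabla P=\Delta u+n\nabla\phi,\qquad u|_{\partial\Omega}=0.
\end{equation}
The second is the 2-D Navier-Stokes system around $AV$, with $\phi=x_2$ and the slip condition of \cite{CW}:
\begin{equation}\label{ns}
\begin{gathered}
\partial_tu+A(V\cdot\nabla u+u\cdot\nabla V)+u\cdot\nabla u+\nabla P=\Delta u+n\nabla\phi,\\
u\cdot\nu=\curl u=0\quad\text{on }\partial\Omega.
\end{gathered}
\end{equation}
For \eqref{ns} we assume either that $\Omega$ is simply connected and $\curl V$ is constant, or that $\Omega$ is the channel and $V=(V_1(x_2),0)$ with $V_1$ a polynomial of degree one or two.

\begin{theorem}\label{thm4}
Theorem \ref{thm1}(i) and Theorem \ref{thm2} remain true for \eqref{pks} coupled with \eqref{stokes} or \eqref{ns}, with constants that also depend on $u_{\rm in}$ and $\phi$.
\end{theorem}

The choice $V=(1-x_2^2,0)$ gives, for smooth $u_{\rm in}$, the one-species Neumann case of the theorem of Cui-Wang \cite{CW}.

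Section \ref{sec:method} describes the method and reduces the positive results to Proposition \ref{pro1}. Section \ref{sec:time} contains the time-space estimate, and Section \ref{sec:pri} the inequalities for first integrals. Proposition \ref{pro1} is proved in Section \ref{sec:pro}, and the negative results in Section \ref{sec:neg}. Section \ref{sec:app} treats planar flows, the examples and the coupled systems.

\medskip
\noindent\textbf{Notations}:
\begin{itemize}
\item $\|\cdot\|_p$ is the $L^p$ norm, $\|f\|_{H^1}^2=\|\nabla f\|_2^2+\|f\|_2^2$, and $H^{-1}$ is the dual of $H^1(\Omega)$. We write $\nabla^\perp=(\partial_2,-\partial_1)$ and $M_*=M_*(V)$.
\item The space $\I$ is closed in $H^1$, contains the constants, and is stable under composition with Lipschitz functions. The \emph{zero mode} $f_0$ is the orthogonal projection of $f$ onto the $L^2$ closure of $\I$, and $f_{\neq}=f-f_0$. If $f\in H^1$ is real and $f_{\neq}=0$, then $f\in\I$.
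\item $\LP$ is the Leray projection onto the divergence-free tangent fields, and $\Pi$ is the orthogonal projection onto those that are also curl free. The range of $\Pi$ is a finite-dimensional space of smooth fields, and is trivial if $\Omega$ is simply connected \cite[Appendix I]{Tem}. Hence $\|\Pi\xi\|_2\leq C\|\xi\|_1$. If $\curl\xi=0$, then $\LP\xi=\Pi\xi$.
\item $C$ and $b$ are positive constants that may change from line to line. They may depend on $\Omega,V,M$ and on the number $U_0$ in \eqref{hyp}. They do not depend on $A$ or $t$, and they do not depend on $K$ or $U$ unless this is indicated.
\end{itemize}

\section{Methodology}\label{sec:method}
We use the standard local theory for \eqref{pks} and its couplings. There is a unique maximal solution $n\in C([0,T_A);L^2)$. It is classical and positive for $t>0$, conserves mass, and satisfies $\limsup_{t\to0}\|n(t)\|_\infty\leq\|n_{\rm in}\|_\infty$. If $T_A<\infty$, then $\|n(t)\|_\infty$ is unbounded as $t\to T_A$. Since the drift is incompressible, for every $p>0$ we have
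\begin{equation}\label{Lp}
\frac d{dt}\int n^p=-\frac{4(p-1)}p\|\nabla n^{p/2}\|_2^2+(p-1)\int n^p(n-c).
\end{equation}

The time derivative of the usual free energy contains a term of size $A$. We remove it by solving the chemical equation inside $\I$. Let $w=w[n]\in\I$ be defined by
\begin{equation}\label{w}
\int(\nabla w\cdot\nabla\varphi+w\varphi)=\int n\varphi\qquad\text{for all }\varphi\in\I,
\end{equation}
and set
\[
S(n)=\int n\log n,\qquad F(n)=S(n)-\frac12\int nw=S(n)-\frac12\|w\|_{H^1}^2.
\]
Both functionals are $L^2$-continuous on bounded sets of nonnegative functions in $L^\infty$. The functional $F$ is invariant under the flow of $V$. It controls $S$ when $M<M_*$ and is unbounded below when $M>M_*$.

However, $F$ is not monotone, because the cells follow $\nabla c$ and not $\nabla w$. Two facts overcome this. First, a bounded solution is close to $\I$ at most times when $A$ is large. Second, in all our cases any two first integrals have parallel gradients; this follows even from $M_*=\infty$ alone. For $n\in\I$ the field $\nabla n-n\nabla w$ is then curl free. Up to a finite-dimensional part it is the gradient of a first integral, and \eqref{w} allows us to replace $c$ by $w$.

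We work under the hypothesis
\begin{equation}\label{hyp}
\|n(t)\|_\infty\leq K,\qquad\|u(t)\|_2\leq U,\qquad\|\Pi u(t)\|_2\leq U_0\qquad\text{for }0\leq t<T,
\end{equation}
where $u$ is divergence free and tangent to $\partial\Omega$, and $T\leq\infty$.

\begin{proposition}\label{pro1}
Assume \eqref{N} and one of the following:
\[
\text{\rm(a)}\ M_*=\infty;\qquad\qquad\text{\rm(b)}\ V\text{ has finite type and }M<M_*.
\]
Given $R$ and $U_0$, there are $K_0=K_0(M,R,U_0)\geq R$ and $K_M=K_M(M,U_0)$ with the following property. For all $K,U$ there is $A_0$ such that, if $A\geq A_0$, every solution of mass $M$ with $\|n_{\rm in}\|_\infty\leq R$ that satisfies \eqref{hyp} obeys
\[
\|n(t)\|_\infty\leq K_0\quad(0\leq t<T),\qquad\|n(t)\|_\infty\leq K_M\quad(3\leq t<T).
\]
\end{proposition}

\begin{proof}[Proof of Theorems \ref{thm1}(i) and \ref{thm2}(i)]
Take $U=U_0=0$, $R=\|n_{\rm in}\|_\infty$, $K=2K_0$ and $A\geq A_0$. Let $[0,T)$ be the largest interval on which the solution exists and $n\leq K$. Then $T>0$, and $n\leq K_0$ on $[0,T)$ by the proposition. The local theory forces $T=\infty$.
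\end{proof}

\section{Time-space estimates}\label{sec:time}
\subsection{The transfer lemma}
Throughout this section we assume \eqref{N}. Let
\[
\X_K=\Big\{n\in H^1:\ 0\leq n\leq K,\ \int n=M\Big\}.
\]
Closedness and semicontinuity on $\X_K$ refer to sequences that converge weakly in $H^1$. Along such sequences $n$ converges strongly in $L^p$ for all $p<\infty$, the functions $c$ and $w$ converge strongly in $H^1$, and $n\nabla w$ converges strongly in $L^2$. For $0<p\leq1$ the functional $\|\nabla n^p\|_2^2\in[0,\infty]$ is lower semicontinuous.

The next lemma transfers inequalities from first integrals to solutions.

\begin{lemma}\label{transfer}
Let $\Y\subset\X_K$ be closed and let $\Phi:\Y\to(-\infty,\infty]$ be lower semicontinuous. Suppose that
\[
\Phi(n)\geq-C_\Phi(1+\|\nabla n\|_2)\ \text{ on }\Y,\qquad\Phi\geq0\ \text{ on }\Y\cap\I.
\]
For all $U$ and $\eta>0$ there is $A_0$ with the following property. If $A\geq A_0$, \eqref{hyp} holds, $0\leq s<t<T$, $t-s\leq1$, and $n(\tau)\in\Y$ for $s<\tau<t$, then
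\[
\int_s^t\Phi(n(\tau))\,d\tau\geq-\eta.
\]
\end{lemma}

\subsection{Resolvent estimate}
The following compactness statement is in the spirit of \cite{CKRZ} and of the resolvent approach of Wei \cite{Wei}.

\begin{lemma}\label{resolvent}
For every $\eps>0$ there is $C_\eps$ such that, for all $\lambda\in\R$ and $f\in H^1(\Omega;\mathbb C)$,
\[
\|f_{\neq}\|_2\leq\eps\|f\|_{H^1}+C_\eps\|(V\cdot\nabla+i\lambda)f\|_{H^{-1}}.
\]
\end{lemma}
\begin{proof}
Otherwise there are $f_j,\lambda_j$ with $\|(f_j)_{\neq}\|_2=1$, $\|f_j\|_{H^1}\leq1/\eps$ and $(V\cdot\nabla+i\lambda_j)f_j\to0$ in $H^{-1}$. Along a subsequence, $f_j\to f$ weakly in $H^1$ and strongly in $L^2$, so $\|f_{\neq}\|_2=1$. Since $|\lambda_j|\|f_j\|_{H^{-1}}$ is bounded and $f\neq0$, we may assume $\lambda_j\to\lambda$. Then $V\cdot\nabla f=-i\lambda f$. By \eqref{N} we have $\lambda=0$. Hence $f_{\neq}=0$, a contradiction.
\end{proof}

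\subsection{Proof of Lemma \ref{transfer}}
In this proof the constants may depend on $K$ and $U$. By \eqref{Lp} with $p=2$ and $c\geq0$, we have $\|n\|_{L^2(s,t;H^1)}\leq C$. The equation and the boundary conditions then give
\[
\|(\partial_t+AV\cdot\nabla)n\|_{L^2(s,t;H^{-1})}\leq\|\nabla n-n\nabla c-nu\|_{L^2(s,t;L^2)}\leq C.
\]
Let $0<\delta<1$. Take $\chi\in C_c^\infty(s,t)$ with $0\leq\chi\leq1$, $|\chi'|\leq2/\delta$ and $\chi=1$ on $[s+\delta,t-\delta]$. Apply Lemma \ref{resolvent} to the Fourier transform in time of $\chi n$, with $\lambda$ equal to the frequency divided by $A$. Plancherel's theorem yields
\[
\|n_{\neq}\|_{L^2(s,t;L^2)}\leq C\Big(\delta^{1/2}+\eps+\frac{C_\eps}{A\delta}\Big).
\]
Thus $\int_s^t\|n_{\neq}\|_2^2\to0$ as $A\to\infty$, uniformly over the solutions and intervals considered.

Next, for every $\eps>0$ there is $C'_\eps$ such that
\begin{equation}\label{penal}
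\Phi(n)\geq-\eps(1+\|\nabla n\|_2^2)-C'_\eps\|n_{\neq}\|_2^2\qquad\text{on }\Y.
\end{equation}
Indeed, suppose that $n_j$ violates \eqref{penal} with $C'_\eps=j$. The lower bound on $\Phi$ shows that $n_j$ is bounded in $H^1$ and that $(n_j)_{\neq}\to0$. A weak limit point lies in $\Y\cap\I$ and has $\Phi\leq-\eps$, which is impossible. Now integrate \eqref{penal} in time, choose $\eps$ small, and then choose $A$ large.\qed

\section{A priori estimates}\label{sec:pri}
In this section $n\geq0$ is bounded and has mass $M$.

\subsection{Elliptic estimates}
The first lemma uses the classical truncation method for $L^1$ data; see Boccardo-Gallou\"et \cite{BG}.

\begin{lemma}\label{ellip}
For $z=c$ and for $z=w$ we have
\begin{equation}\label{trunc}
z\geq0,\qquad\int z=M,\qquad\|\min(z,t)\|_{H^1}^2\leq Mt\quad(t>0).
\end{equation}
Also $\|\nabla z\|_1\leq C$, $\|z\|_{H^1}\leq C\|n\|_2^{1/3}$, and $\int_Ez\leq C|E|^{2/3}$ for measurable $E\subset\Omega$. Finally,
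\begin{equation}\label{cw}
\Big|\int\nabla\Theta\cdot\nabla(c-w)\Big|\leq C\|\nabla\Theta\|_1\qquad\text{for all }\Theta\in\I.
\end{equation}
\end{lemma}
\begin{proof}
Testing the equation of $z$ with $\min(z,0)$, $1$ and $\min(z,t)$ gives \eqref{trunc}. Since $H^1\subset L^6$, we have $\|z\|_{H^1}\leq C\|n\|_{6/5}\leq C\|n\|_2^{1/3}$ and $|\{z\geq t\}|\leq Ct^{-3}$. The latter bound gives $\int_Ez\leq C|E|^{2/3}$. It also gives
\[
|\{|\nabla z|>s\}|\leq|\{z\geq\sqrt s\}|+Ms^{-3/2}\leq Cs^{-3/2},
\]
so that $\|\nabla z\|_1\leq C$.

For \eqref{cw} we may assume that $\Theta$ has median zero. The equations of $c$ and $w$ give $\int\nabla\Theta\cdot\nabla(c-w)=-\int\Theta(c-w)$. By the relative isoperimetric inequality, the coarea formula and $d\leq3$,
\[
\int|\Theta|z\leq C\int_0^\infty\big(|\{\Theta>t\}|^{2/3}+|\{\Theta<-t\}|^{2/3}\big)dt\leq C\|\nabla\Theta\|_1.\qedhere
\]
\end{proof}

For $0<a<|\Omega|$ define $\Cp(a)=\inf\{\|\varphi\|_{H^1}^2:\varphi\in\I,\ |\{\varphi\geq1\}|\geq a\}$. We will use Jensen's inequality in the form
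\begin{equation}\label{jensen}
\int n\psi\leq S(n)+M\log\Big(\frac1M\int e^\psi\Big).
\end{equation}
Part (iv) below is an analogue of the Brezis-Merle estimate \cite{BM}.

\begin{lemma}\label{MT}
The following statements hold.
\begin{enumerate}
\item[(i)] $M_*=2\liminf_{a\to0}\Cp(a)\log(1/a)$.
\item[(ii)] If $M<M_*$, then $F(n)\geq bS(n)-C$.
\item[(iii)] If $M>M_*$, then $F$ is not bounded below on bounded densities of mass $M$.
\item[(iv)] If $M_*=\infty$, then $\|e^w\|_6\leq C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\kappa_0$ be the lower limit. If $\kappa$ is admissible in \eqref{Mstar} and $|\{\varphi\geq1\}|\geq a$, then $a\exp(\kappa/\|\varphi\|_{H^1}^2)\leq C_\kappa$. Hence $\kappa_0\geq\kappa$. Conversely, let $0<\kappa<\kappa_0$ and $\|\varphi\|_{H^1}\leq1$, and put $a=|\{|\varphi|\geq t\}|\leq t^{-2}$. If $t$ is large and $a>0$, then $t^{-2}\geq\Cp(a)\geq\kappa/\log(1/a)$, that is, $a\leq e^{-\kappa t^2}$. So every exponent below $\kappa$ is admissible.

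(ii) Fix $M/2<\kappa<M_*/2$. By the Cauchy-Schwarz inequality and \eqref{jensen} with $\psi=\kappa w^2/\|w\|_{H^1}^2$,
\[
\|w\|_{H^1}^4=\Big(\int nw\Big)^2\leq M\int nw^2\leq\frac M\kappa\|w\|_{H^1}^2\,(S(n)+C).
\]
Therefore $F\geq(1-\frac M{2\kappa})S-C$.

(iii) Fix $M_*/2<\kappa<M/2$. For arbitrarily small $a$ there is $\varphi\in\I$ such that $E=\{\varphi\geq1\}$ has $|E|\geq a$ and $\|\varphi\|_{H^1}^2\leq\kappa/\log(1/a)$. Let $n=M1_E/|E|$. Then $M\leq\int n\varphi\leq\|w\|_{H^1}\|\varphi\|_{H^1}$, and
\[
F(n)\leq M\log M+M\Big(1-\frac M{2\kappa}\Big)\log\frac1a\longrightarrow-\infty.
\]

(iv) Apply \eqref{Mstar} with $\kappa=7M$ to $\min(w,t)/\sqrt{Mt}$. This gives $|\{w\geq t\}|\leq Ce^{-7t}$.
\end{proof}

\subsection{Transport term estimates}
Let $W=\{\xi\in L^2(\Omega;\R^d):\curl\xi=0,\ V\cdot\xi=0\}$. Consider the two properties
\begin{gather}
\nabla\varphi\wedge\nabla\psi=0\ \text{ a.e.}\qquad\text{for all }\varphi,\psi\in\I,\label{P}\tag{P}\\
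\Pi(f\nabla\varphi)\in\Pi(W\cap L^\infty)\qquad\text{for all }f\in\I\cap L^\infty,\ \varphi\in\I.\label{Q}\tag{Q}
\end{gather}

If $V$ is integrable, the leaves fill an open set, which has full measure by Sard's theorem. Each component of this set, called a \emph{layer}, is diffeomorphic to the product of a leaf and an interval, with $H$ as the second coordinate. On a layer every first integral has the form $g(H)$ with $g\in H^1_{\rm loc}$.

\begin{lemma}\label{parallel}
If $M_*=\infty$, then \eqref{P} holds. Under either assumption of Theorem \ref{thm1}(ii), both \eqref{P} and \eqref{Q} hold.
\end{lemma}
\begin{proof}
Suppose first that $V$ is integrable. Then \eqref{P} is clear. A field that equals $g(H)\nabla H$ on one layer, with $g$ bounded and compactly supported, and vanishes elsewhere belongs to $W\cap L^\infty$. Each $f\nabla\varphi$ is an $L^2$ limit of finite sums of such fields. Since $\Pi(W\cap L^\infty)$ has finite dimension, \eqref{Q} follows.

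For the other cases put $G=(\varphi,\psi)$ and $J=|\nabla\varphi\wedge\nabla\psi|\in L^1$. There is a set $\Omega_0$ of full measure that is a countable union of compact sets on which $G$ is Lipschitz. The coarea formula \cite{EG} gives
\begin{equation}\label{coarea}
\int_EJ\,dx=\int_{\R^2}\mathcal H^{d-2}(E\cap G^{-1}(y))\,dy\qquad\text{for measurable }E\subset\Omega_0.
\end{equation}
In particular, $J=0$ a.e.\ on the preimage of any null subset of $\R^2$.

Let $M_*=\infty$, and suppose that $|\{J>0\}|>0$. Then the image of $1_{\{J>0\}}dx$ under $G$ is nonzero and absolutely continuous. The image $\mu$ of $(1+|\nabla G|^2)dx$ is a finite measure. By differentiation of measures there is $y\in\R^2$ such that
\[
|\{|G-y|\leq r\}|\geq b'r^2\ \text{ for small }r,\qquad\mu(\{z:|z-y|\leq r\})\leq C'r^2\ \text{ for all }r.
\]
The function
\[
\varphi_r=\min\Big\{1,\frac{\log_+(1/|G-y|)}{\log(1/r)}\Big\}
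\]
belongs to $\I$. Summing over dyadic annuli around $y$ gives $\|\varphi_r\|_{H^1}^2\leq C''/\log(1/r)$. Hence $\Cp(b'r^2)\leq C''/\log(1/r)$, which contradicts Lemma \ref{MT}(i).

Finally, let $\Omega\subset\R^3$ be simply connected and let almost every point be nonperiodic. Then $\Pi=0$, so \eqref{Q} is trivial. For each $t$ we have $G\circ X_t=G$ a.e. By Fubini's theorem, for a.e.\ $x$ the point $X_t(x)$ lies in $\Omega_0\cap G^{-1}(G(x))$ for a.e.\ $t$. For a.e.\ $x$ the orbit is injective, and it has infinite length by Poincar\'e recurrence. So the fiber through a.e.\ $x$ has infinite $\mathcal H^1$ measure. By \eqref{coarea}, the values $y$ with such fibers form a null set. Hence $J=0$ a.e.
\end{proof}

Define on $\X_K$
\begin{align*}
\Psi(n)={}&4\|\nabla\sqrt n\|_2^2-\int\nabla n\cdot\nabla(c+w)+\int n\nabla c\cdot\nabla w\\
&-U\|(\LP-\Pi)(n\nabla w)\|_2-U_0\|\Pi(n\nabla w)\|_2.
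\end{align*}
This functional is lower semicontinuous, and $\Psi\geq-C(K,U)(1+\|\nabla n\|_2)$.

\begin{lemma}\label{key}
Under \eqref{hyp} we have $\frac d{dt}F(n)\leq-\Psi(n)$. Moreover, the following bounds hold on $\X_K\cap\I$, with constants independent of $K$ and $U$.
\begin{enumerate}
\item[(i)] If \eqref{P} and \eqref{Q} hold, then $\Psi\geq-C$.
\item[(ii)] If $M_*=\infty$, then $\Psi\geq bF_+^2-C$.
\end{enumerate}
\end{lemma}
\begin{proof}
The map $n\mapsto w[n]$ is bounded and symmetric on $L^2$. Hence
\[
\frac d{dt}F(n)=-\int\big(\nabla n-n\nabla c-n(AV+u)\big)\cdot\nabla(\log n-w).
\]
The terms with $A$ vanish, because $\int V\cdot\nabla n=0$ and $V\cdot\nabla w=0$. The term with $u$ equals $-\int u\cdot n\nabla w$. Writing $u=(\LP-\Pi)u+\Pi u$ gives the first claim.

Now let $n\in\X_K\cap\I$. We may assume $\sqrt n\in H^1$, since otherwise $\Psi=\infty$. Set
\[
\xi=\nabla n-n\nabla w,\qquad D=\int|2\nabla\sqrt n-\sqrt n\,\nabla w|^2,
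\]
so that $\|\xi\|_1\leq(MD)^{1/2}$. In both cases \eqref{P} holds, so $\curl\xi=-\nabla n\wedge\nabla w=0$ and $\xi\in W$. It follows that $\LP(n\nabla w)=\Pi(n\nabla w)=-\Pi\xi$. Expanding $D$, we find
\begin{equation}\label{Psi}
\Psi(n)=D-\int\xi\cdot\nabla(c-w)-U_0\|\Pi\xi\|_2.
\end{equation}

Fix a linear right inverse of $\Pi:W\to\Pi W$. Since $\Pi W$ has finite dimension, it provides $\zeta\in W$ with $\Pi\zeta=\Pi\xi$ and $\|\zeta\|_2\leq C\|\xi\|_1$. Under \eqref{Q} we use $W\cap L^\infty$ in place of $W$, and get $\|\zeta\|_\infty\leq C\|\xi\|_1$. In both cases $\LP(\xi-\zeta)=0$. Thus $\xi-\zeta=\nabla\Theta$, where $\Theta\in\I$ and $\|\nabla\Theta\|_1\leq C\|\xi\|_1$. By \eqref{cw} and \eqref{Psi},
\[
\Psi(n)\geq D-CD^{1/2}-\Big|\int\zeta\cdot\nabla(c-w)\Big|.
\]
Under \eqref{Q} the last term is at most $\|\zeta\|_\infty\|\nabla(c-w)\|_1\leq CD^{1/2}$. This proves (i).

In case (ii), Lemma \ref{ellip} bounds the last term by $CD^{1/2}\|n\|_2^{1/3}$. Put $g=\sqrt n\,e^{-w/2}$. Since $w\geq0$, we have $\|g\|_{H^1}^2\leq D/4+M$. By Lemma \ref{MT}(iv),
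\[
\|n\|_2\leq\|g\|_6^2\|e^w\|_6\leq C(1+D).
\]
Therefore $\Psi\geq D/2-C(1+\|n\|_2^{2/3})\geq b\|n\|_2-C$. Finally, $F\leq S\leq M\log(\|n\|_2^2/M)$ by Jensen's inequality, so $F_+^2\leq C\|n\|_2$.
\end{proof}

\subsection{Zero mode estimates}
Suppose that $V$ has finite type, and put $M_c=\min_jM(Z_j)$. Near a core we use the enclosed volume as a coordinate: $a(x)=|B(s)|$ for $x\in\Sigma_s$. Let
\[
\sigma(a)=\int_{\Sigma_s}|\nabla H|\int_{\Sigma_s}\frac1{|\nabla H|}.
\]
This is the effective diffusivity of Freidlin-Wentzell averaging \cite{FW}. Since $da/ds=\int_{\Sigma_s}|\nabla H|^{-1}$, the coarea formula gives
\begin{equation}\label{acoord}
\int_Bg(a(x))\,dx=\int_0^{|B|}g\,da,\qquad\int_B|\nabla g(a(x))|^2dx=\int_0^{|B|}\sigma|g'|^2da.
\end{equation}
By definition $\sigma(a)/a\to M(Z)/2$ as $a\to0$. Radial functions on $\R^2$ correspond to $\sigma(a)=4\pi a$.

\begin{lemma}\label{transplant}
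Let $V$ have finite type and let $0<\kappa<M_c/2$. There are $a_\kappa,C_\kappa>0$ with the following property. Let $f\in\I$ and $k\geq0$ satisfy $|\{f>k\}|\leq a_\kappa$, and put
\[
L=k+C_\kappa|\{f>k\}|^{1/2}\|\nabla f\|_2.
\]
Then $(f-L)_+$ is equimeasurable with a function $0\leq\psi\in H^1(\R^2)$ such that
\[
\|\nabla\psi\|_{L^2(\R^2)}^2\leq\frac{4\pi}\kappa\|\nabla f\|_2^2.
\]
\end{lemma}
\begin{proof}
Choose $s$ so small that the sets $\overline{B_j(s)}$ are disjoint and $\sigma(a)\geq\kappa a$ in each of them. Their boundaries are connected hypersurfaces, so $\Omega'=\Omega\setminus\bigcup_j\overline{B_j(s)}$ is connected. Let $\ell>0$ be a lower bound for the measure of the leaves in $\Omega'$. Take $a_\kappa=|\Omega'|/2$ and $C_\kappa=1/\ell$.

Put $g=(f-k)_+$, which is continuous on every layer. Let $E$ be the set of values of $g$ on the leaves in $\Omega'$. The coarea formula on each layer gives
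\[
|E|\leq\ell^{-1}\|\nabla g\|_1\leq L-k.
\]
The Lipschitz function $\theta(t)=|[0,t]\setminus E|$ satisfies $\nabla\theta(g)=0$ a.e.\ in $\Omega'$. So $\theta(g)$ is constant there. The constant is zero, because $g=0$ on a subset of $\Omega'$ of positive measure. Hence $g\leq|E|$, and $f\leq L$ in $\Omega'$.

In $B_j(s)$ write $f=f_j(a(x))$. Define $\psi_j(y)=(f_j(\pi|y|^2)-L)_+$ on the disk $\pi|y|^2<|B_j(s)|$. It vanishes on the boundary circle, and we extend it by zero. Let $\psi$ be a sum of translates of the $\psi_j$ with disjoint supports. The claims follow from \eqref{acoord} and $4\pi a\leq(4\pi/\kappa)\sigma(a)$.
\end{proof}

\begin{lemma}\label{formula}
If $V$ has finite type, then $M_*=M_c$.
\end{lemma}
\begin{proof}
Let $\kappa>M(Z_j)/2$, so that $\sigma(a)\leq\kappa a$ on some interval $(0,a_1)$. Take
\[
\varphi(x)=\min\Big\{1,\frac{\log_+(a_1/a(x))}{\log(a_1/a)}\Big\}
\]
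near $Z_j$, and $\varphi=0$ elsewhere. By \eqref{acoord}, $\Cp(a)\leq(\kappa+o(1))/\log(1/a)$ as $a\to0$. Thus $M_*\leq M_c$.

Conversely, let $0<\kappa<M_c/2$. Suppose that $\varphi\in\I$, $|\{\varphi\geq1\}|\geq a$ and $\|\varphi\|_{H^1}^2\leq\kappa/\log(1/a)$. Apply Lemma \ref{transplant} with $k=\|\varphi\|_{H^1}^{1/2}$. Then $|\{\varphi>k\}|\leq\|\varphi\|_{H^1}$ and $L=o(1)$ as $a\to0$. The function $\psi$ is at least $1-L$ on a set of measure $a$, and it is positive on a set of measure at most $|\Omega|$. Schwarz symmetrization gives
\[
\frac{4\pi}\kappa\|\nabla\varphi\|_2^2\geq\|\nabla\psi\|_2^2\geq\frac{4\pi(1-L)^2}{\log(|\Omega|/a)}.
\]
Hence $\Cp(a)\geq(\kappa-o(1))/\log(1/a)$, and $M_*\geq M_c$.
\end{proof}

We need the sharp Gagliardo-Nirenberg inequality of Del Pino-Dolbeault \cite{DD}:
\begin{equation}\label{GN}
\pi\int_{\R^2}\psi^6\leq\int_{\R^2}|\nabla\psi|^2\int_{\R^2}\psi^4,\qquad\psi\in H^1(\R^2).
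\end{equation}
Its connection with $\int\sqrt n$ and the mass $8\pi$ is due to Blanchet-Carlen-Carrillo \cite{BCC}.

\begin{lemma}\label{zero}
Let $n\in\I$.
\begin{enumerate}
\item[(i)] In both cases of Proposition \ref{pro1}, if $S(n)\leq E$, then $\int n^3\leq\|\nabla n\|_2^2+C(E)$.
\item[(ii)] In case {\rm(b)}, there is $\theta\in(0,8)$, independent of $n$, such that $\int n^{3/2}\leq\theta\|\nabla n^{1/4}\|_2^2+C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) In case (a), put $\varphi=(n-k)_+$, so that $n^3\leq4n\varphi^2+4k^2n$. We may assume $\varphi\neq0$. Since $|\{\varphi>0\}|\leq M/k$, for any $\kappa>0$ and all $k\geq k(\kappa)$ we have
\[
\int e^{\kappa\varphi^2/\|\varphi\|_{H^1}^2}\leq|\Omega|+(M/k)^{1/2}\Big(\int e^{2\kappa\varphi^2/\|\varphi\|_{H^1}^2}\Big)^{1/2}\leq2|\Omega|.
\]
Let $E'=E+M\log(2|\Omega|/M)$. By \eqref{jensen} and $\int n^2\leq\int n^3+M$,
\[
\int n^3\leq\frac{4E'}\kappa\Big(\|\nabla n\|_2^2+\int n^3+M\Big)+4k^2M.
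\]
It remains to choose $\kappa\geq8E'$.

In case (b), apply Lemma \ref{transplant} to $f=n$, with $k$ large. Then $L^2\leq2k^2+Ck^{-1}\|\nabla n\|_2^2$ and $\|\psi\|_1\leq(E+|\Omega|)/\log k$. The planar inequality $\|\psi\|_3^3\leq C\|\nabla\psi\|_2^2\|\psi\|_1$ gives
\[
\int n^3\leq8\int(n-L)_+^3+4ML^2\leq C\Big(\frac{E+|\Omega|}{\log k}+\frac1k\Big)\|\nabla n\|_2^2+8Mk^2.
\]
The claim follows for $k$ large in terms of $E$.

(ii) We may assume $f=n^{1/4}\in H^1$, and then $f\in\I$. By Lemma \ref{formula} we can fix $M/2<\kappa<M_c/2$. Apply Lemma \ref{transplant} with $k$ large. Since $\int f^4=M$, \eqref{GN} gives
\[
\int(f-L)_+^6\leq\frac{4M}\kappa\|\nabla f\|_2^2,\qquad L^2\leq2k^2+Ck^{-4}\|\nabla f\|_2^2.
\]
For $\eps>0$ we have the pointwise bound $f^6\leq(1+\eps)(f-L)_+^6+C_\eps L^2f^4$. Since $4M/\kappa<8$, it suffices to take $\eps$ small and then $k$ large.
\end{proof}

\section{Proof of Proposition \ref{pro1}}\label{sec:pro}
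\begin{lemma}\label{ode}
Let $y$ be continuous on $[t_0,T)$, and suppose that
\[
y(t)\leq y(s)-b\int_s^ty_+^2+C_1\qquad\text{whenever }t_0\leq s\leq t<T,\ t-s\leq1.
\]
Then $y(t)\leq y(t_0)+C_1$ for $t\leq t_0+1$, and $y(t)\leq C_1+1/b$ for $t\geq t_0+1$.
\end{lemma}
\begin{proof}
The first bound is immediate. Let $t\geq t_0+1$ and $y(t)>C_1$. On $[t-1,t]$ the function $z(s)=y(t)-C_1+b\int_s^ty_+^2$ satisfies $0<z\leq y$. Hence $(1/z)'\geq b$, and $z(t)\leq1/b$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro1}]
We apply Lemma \ref{transfer} to finitely many functionals, always with $\eta=1$. This fixes $A_0$. All other constants are independent of $K$ and $U$. All times are in $[0,T)$.

\smallskip
\noindent\textbf{Step 1: the entropy.} In case (a), apply Lemma \ref{transfer} to $\Phi=\Psi-bF_+^2+C$, with the constants of Lemma \ref{key}(ii). Then $y=F(n)$ satisfies the assumption of Lemma \ref{ode}. Hence
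\begin{equation}\label{Fbound}
F(n(t))\leq F(n_{\rm in})+C\quad(t\leq1),\qquad F(n(t))\leq C\quad(t\geq1).
\end{equation}

In case (b), Lemmas \ref{parallel}, \ref{key}(i) and \ref{transfer} give
\begin{equation}\label{Fgrowth}
F(n(t))\leq F(n(s))+C\qquad\text{for }0\leq t-s\leq1.
\end{equation}
By Lemma \ref{zero}(ii), the functional $\Phi=4\|\nabla n^{1/4}\|_2^2-\frac4\theta\int n^{3/2}+C$ is nonnegative on $\X_K\cap\I$. By \eqref{Lp} with $p=1/2$,
\[
\frac d{dt}\int\sqrt n\geq\Phi(n)+\Big(\frac4\theta-\frac12\Big)\int n^{3/2}-C.
\]
Since $\theta<8$ and $0\leq\int\sqrt n\leq(M|\Omega|)^{1/2}$, Lemma \ref{transfer} yields $\int_{t-1}^t\int n^{3/2}\leq C$ for $t\geq1$. So there is $s\in(t-1,t)$ with $F(n(s))\leq\int n(s)^{3/2}\leq C$. Together with \eqref{Fgrowth}, this proves \eqref{Fbound} in case (b) too.

By Lemma \ref{MT}(ii), $S(n(t))\leq E_0$ for all $t$ and $S(n(t))\leq E_1$ for $t\geq1$. Here $E_0$ depends on $R$, and $E_1$ does not.

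\smallskip
\noindent\textbf{Step 2: the $L^2$ norm.} Let $E$ be $E_0$ or $E_1$, and take
\[
\Y=\{n\in\X_K:S(n)\leq E\},\qquad\Phi=2\Big(\|\nabla n\|_2^2-\int n^3+C(E)\Big),
\]
with $C(E)$ from Lemma \ref{zero}(i). For $y=\|n\|_2^2$, \eqref{Lp} and $y^2\leq M\int n^3$ give
\[
y'\leq-\Phi(n)-y^2/M+2C(E).
\]
We use Lemmas \ref{transfer} and \ref{ode}, first with $(E,t_0)=(E_0,0)$ and then with $(E,t_0)=(E_1,1)$. We obtain $\|n(t)\|_2\leq C(R)$ for all $t$, and $\|n(t)\|_2\leq C$ for $t\geq2$.

\smallskip
\noindent\textbf{Step 3: the $L^\infty$ norm.} We use the Moser-Alikakos iteration \cite{Ali}. Suppose that $\|n\|_2\leq N$ on a time interval; the constants in this step depend on $N$. Let $p=2^j\geq4$, $f=n^{p/2}$ and $y_p=\int n^p$. By \eqref{Lp} and interpolation between $L^1$ and $L^6$,
\[
y_p'+2\|f\|_{H^1}^2\leq p\int(n+1)f^2\leq Cp\|f\|_{H^1}^{9/5}\|f\|_1^{1/5}\leq\|f\|_{H^1}^2+Cp^{10}\|f\|_1^2.
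\]
Also $y_p\leq C\|f\|_{H^1}^{6/5}\|f\|_1^{4/5}$ and $\|f\|_1=y_{p/2}$. If $y_{p/2}\leq Y$ on $[s,t]$, then $z=y_p/Y^2$ satisfies $z'+bz^{5/3}\leq Cp^{10}$. Therefore
\[
y_p\leq\max\{y_p(s),Cp^6Y^2\}\ \text{ on }[s,t],\qquad y_p\leq Cp^6Y^2\ \text{ on }[s+1/p,t].
\]
Over $p=4,8,\dots$, the product of the numbers $(Cp^6)^{1/p}$ converges and $\sum1/p<1$. Iterating the first bound from $s=0$ gives $K_0$. Iterating the second on $[t-1,t]$, for $t\geq3$, gives $K_M$.
\end{proof}

\section{Failure of suppression}\label{sec:neg}
\subsection{Proof of Theorem \ref{thm1}(ii)}
Suppose that $V$ suppresses blow-up at a mass $M>M_*$. Let $n_{\rm in}$ be any datum of mass $M$. Its solutions satisfy \eqref{hyp} with $T=\infty$, $U=U_0=0$ and some $K$, for all large $A$. By Lemmas \ref{parallel}, \ref{key}(i) and \ref{transfer}, estimate \eqref{Fgrowth} holds for large $A$, with a constant independent of the datum. On the other hand, $n(T_M)\leq K_M$ and $\int w=M$. Thus
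\[
-|\Omega|-\tfrac12MK_M\leq F(n(T_M))\leq F(n_{\rm in})+C(T_M+1).
\]
So $F$ is bounded below on data of mass $M$, contrary to Lemma \ref{MT}(iii).\qed

\subsection{Proof of Theorem \ref{thm2}(ii)}
By Lemma \ref{formula} there are a core $Z$ and a number $\kappa$ with $M(Z)<2\kappa<M$. For small $a$ we have $ba\leq\sigma(a)\leq\kappa a$. Define $\gamma>0$ by $3\gamma=M^2/(2\kappa)-M$.

Let $a_0>0$ be small. Let $\chi$ be a smooth nonincreasing function with $\chi=1$ on $[0,a_0]$ and $\chi=0$ on $[2a_0,\infty)$. Define $g$ by
\[
g(0)=0,\qquad g'(a)=a\chi(a)/\sigma(a).
\]
Put $\varphi=g(a(x))$ near $Z$, and extend it by a constant. Then $\varphi\in\I$ by \eqref{acoord}, and $\varphi\geq a_0/\kappa$ outside $\{a(x)<a_0\}$. Under \eqref{hyp}, the moment $Y=\int n\varphi\geq0$ satisfies
\[
Y'\leq\Gamma(n):=-\int\nabla n\cdot\nabla\varphi+\int n\nabla c\cdot\nabla\varphi+U\|\LP(n\nabla\varphi)\|_2.
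\]
The functional $\Gamma$ is continuous on $\X_K$, and $|\Gamma|\leq C(K,U)(1+\|\nabla n\|_2)$.

Let $n\in\X_K\cap\I$. Write $n=\rho(a(x))$ near $Z$, and put $m(a)=\int_0^a\rho$. The field $n\nabla\varphi$ is the gradient of $\int_0^{a(x)}\rho g'$, so the term with $U$ vanishes. Next,
\[
-\int\nabla n\cdot\nabla\varphi=-\int\rho'a\chi\,da=\int\rho(\chi+a\chi')\,da\leq M.
\]
We have $0\leq g'\leq1/b$, and $g'\geq1/\kappa$ on $(0,a_0)$. By the coarea formula, the divergence theorem and Lemma \ref{ellip},
\[
\int n\nabla c\cdot\nabla\varphi=\int\rho g'\Big(\int_{\{a(x)<a\}}c\,dx-m(a)\Big)da\leq Ca_0^{2/3}-\frac{m(a_0)^2}{2\kappa}.
\]
Moreover $M-m(a_0)\leq\kappa Y/a_0$, so $m(a_0)^2\geq M^2-2M\kappa Y/a_0$. Fix $a_0$ such that $Ca_0^{2/3}\leq\gamma$ and $t_1:=a_0/M<\min\{\tau,1\}$. Then
\[
\Gamma(n)\leq-2\gamma+Y/t_1\qquad\text{on }\X_K\cap\I,\text{ for every }K.
\]

Choose a smooth $n_{\rm in}$ of mass $M$, supported so close to $Z$ that $Y(0)\leq\gamma t_1/4$. Let $K$ be arbitrary, and suppose that \eqref{hyp} holds with $T=\tau$. For large $A$, Lemma \ref{transfer} with $\eta=\gamma t_1/4$ gives
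\[
Y(t)\leq\frac{\gamma t_1}2+\int_0^t\Big(-2\gamma+\frac{Y(s)}{t_1}\Big)ds,\qquad0\leq t\leq t_1.
\]
By continuity $Y$ never reaches $\gamma t_1$, and so $Y(t)\leq\gamma t_1/2-\gamma t$. Then $Y(t_1)<0$, which is impossible. Hence, for all large $A$, the solution exceeds $K$ before time $\min\{\tau,T_A\}$.\qed

\subsection{Proof of Theorem \ref{thm3}(iii)}
We adapt the localized virial argument of Nagai \cite{Nag} by using a weight that is transported by the flow. Let $\varphi_0\in C^\infty(\overline\Omega)$ be nonnegative and vanish only at one interior point $z$, with positive definite Hessian there. In the case of a rigid zone, we take $z$ in the zone and $\varphi_0$ constant outside a compact subset of the zone. In the case of a nondegenerate center $z$, we take a function of $|H-H(z)|$ that equals $|H-H(z)|$ near $z$, extended by a constant.

In both cases $\varphi_s=\varphi_0\circ X_{-s}$ is periodic in $s$; in the second it does not depend on $s$. Let $z_s=X_s(z)$. Let $\Lambda=\max_s\Delta\varphi_s(z_s)$, and let $\lambda>0$ be the minimum over $s$ of the least eigenvalue of $\nabla^2\varphi_s(z_s)$. The fields $\nabla\varphi_s$ are supported in a fixed compact subset of $\Omega$. On this set the interior expansion of the Green function gives, for a small fixed $r>0$,
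\[
\nabla c(x)=-\frac1{2\pi}\int_{|x-y|<r}\frac{x-y}{|x-y|^2}n(y)\,dy+O(M).
\]
By periodicity, ${\rm dist}(x,z_s)+|\nabla\varphi_s(x)|\leq C\sqrt{\varphi_s(x)}$ uniformly in $s$. Hence $\Delta\varphi_s\leq\Lambda+C\sqrt{\varphi_s}$, and for all $x\neq y$,
\[
1_{\{|x-y|<r\}}\frac{(\nabla\varphi_s(x)-\nabla\varphi_s(y))\cdot(x-y)}{|x-y|^2}\geq\lambda-C\big(\sqrt{\varphi_s(x)}+\sqrt{\varphi_s(y)}\big).
\]
Put $Y(t)=\int n\varphi_{At}$. The terms with $A$ cancel in $Y'$. After symmetrizing the double integral we obtain
\[
Y'=\int n\Delta\varphi_{At}+\int n\nabla c\cdot\nabla\varphi_{At}\leq\Lambda M-\frac{\lambda M^2}{4\pi}+C\sqrt Y.
\]
Let $M>M^\sharp:=4\pi\Lambda/\lambda$, and take a smooth datum concentrated close enough to $z$. Then $Y'$ stays below a negative constant independent of $A$. Since $Y\geq0$, the lifespan is finite for every $A$. At a center, $\Lambda=\lambda_1+\lambda_2$ and $\lambda=\lambda_1$.\qed

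\section{Planar flows and the coupled systems}\label{sec:app}
\subsection{Proof of Theorem \ref{thm3}(i)}
By part (iii), a rigid zone rules out suppression at large mass. Suppose that there is none. Then $\{V=0\}$ has empty interior, so it is null. The leaves of the stream function are closed streamlines, so $V$ is integrable.

On a layer there are smooth coordinates $(h,\vartheta)$, with $h=H$ and $\vartheta\in\T$, in which $V\cdot\nabla=\varpi(h)\partial_\vartheta$. Let $f\in H^1$ and $V\cdot\nabla f=i\lambda f$. The Fourier coefficients $f_k(h)$ in $\vartheta$ are continuous and satisfy
\begin{equation}\label{fourier}
(k\varpi(h)-\lambda)f_k(h)=0;
\end{equation}
compare \cite{BCG}. If $\lambda\neq0$ and some $f_k$ is not identically zero, then $\varpi$ is constant on an interval, and this gives a rigid zone. Thus \eqref{N} holds, and Theorem \ref{thm1} completes the proof.\qed

\subsection{Proof of Theorem \ref{thm3}(ii)}
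The zero set of $V$ is null, so $V$ is integrable. Real analytic sets are locally path connected \cite{Loj}. Hence every zero $z$ of $V$ is joined to all sufficiently close zeros by paths of zeros. At a degenerate zero on $\partial\Omega$ this refers to the analytic extension of $H$. In particular, isolated zeros cannot accumulate, and there are finitely many centers.

Consider leaves whose lengths tend to zero and which converge to a point $z$. Each of them eventually bounds a small disk in $\Omega$ that contains a local extremum of $H$, so $V(z)=0$. If $z$ were not an isolated zero, that extremum would be joined by a path of zeros to a fixed zero outside the disk. The path would cross the leaf, which is impossible. So $z$ is isolated, lies in the disks, and is a center. Consequently, the leaves outside any neighborhood of the centers have lengths bounded away from zero.

A center $z$ is a strict extremum. Every small level curve near $z$ must enclose it. Two such curves cannot have the same level, since there would be a critical point between them. Thus $\{z\}$ is a core.

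Write $q=q_j$ and $k=k_j$. Suppose that $q$ is positive definite. Then $s^{-1}|H(z+s^{1/k}y)-H(z)|\to q(y)$ in $C^1_{\rm loc}$. With $\alpha_0=|\{q<1\}|$ we get
\[
|B(s)|\sim\alpha_0s^{2/k},\qquad\int_{\Sigma_s}\frac1{|\nabla H|}\sim\frac2k\alpha_0s^{2/k-1},\qquad\int_{\Sigma_s}|\nabla H|\sim s\int_{\{q=1\}}|\nabla q|.
\]
This gives the stated value of $M(z)$. For $k=2$ we have $\int_{\{q=1\}}|\nabla q|=\alpha_0\Delta q=2\pi(\lambda_1+\lambda_2)/\sqrt{\lambda_1\lambda_2}$.

Suppose instead that $q$ vanishes in some direction. Let $r=\max_{\Sigma_s}|x-z|$. Along that direction $|H-H(z)|\leq C|x-z|^{k+1}$, so $s\leq Cr^{k+1}$. Therefore
\[
r^{-1}(B(s)-z)\subset\{|y|\leq1,\ q(y)\leq Cr\},
\]
and $|B(s)|=o(r^2)$. By the Cauchy-Schwarz inequality, $\sigma\geq\mathcal H^1(\Sigma_s)^2\geq r^2$. Hence $M(z)=\infty$.\qed

\subsection{The examples}
The flows on $\T^2$ displayed in Remark \ref{rem:ex} are analytic and have finitely many zeros. Each layer has an end that is not a center, since $\T^2$ is not a sphere. At that end the leaves approach a zero of $V$ without shrinking, so the period tends to infinity. The period is analytic on the layer, so it is constant on no interval, and there is no rigid zone. The leading polynomials at the centers are $(\beta y_1^2+\alpha y_2^2)/2$ and $y_1^2/2$, respectively. Theorem \ref{thm3}(ii) gives the stated values.

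The ABC flow is $(\nabla^\perp H,H)$ with $H=\beta\cos x_1-\alpha\cos x_2$. On its invariant tori it is linear, with frequencies $(\varpi(h),h)$. The analytic function $\varpi$ vanishes like an inverse logarithm at a separatrix, so it is not affine. Hence $k_1\varpi(h)+k_2h$ is constant on no interval when $k\in\mathbb Z^2\setminus\{0\}$. The argument of \eqref{fourier} gives \eqref{N} and, with $\lambda=0$, integrability. The cores are vertical circles, and \eqref{MZ} is $2\pi$ times its planar value.

For a planar shear flow whose profile is constant on no interval, the same argument gives \eqref{N} and shows that first integrals depend only on $x_2$. Then $\I$ embeds in $L^\infty$, so $M_*=\infty$. For a relaxation enhancing flow, \eqref{N} holds and $\I=\R$ by \cite{CKRZ}.

\subsection{Proof of Theorem \ref{thm4}}
Proposition \ref{pro1} and the proof of Theorem \ref{thm2}(ii) use $u$ only through \eqref{hyp}. It is therefore enough to show that $n\leq K$ on $[0,T)$ implies the other two bounds in \eqref{hyp}, with $U$ and $U_0$ independent of $A$ and $T$, and with $U_0$ independent of $K$. In the continuation argument one then chooses, in this order, $U_0$, $K=2K_0$, $U$ and $A_0$.

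For \eqref{stokes}, the energy estimate and Poincar\'e's inequality give $\|u\|_2\leq\|u_{\rm in}\|_2+CK$. Let $\mathcal S(t)$ be the Stokes semigroup, and let $h$ be a unit vector in the range of $\Pi$. Agmon's inequality gives $\|\mathcal S(t)h\|_\infty\leq Ct^{-3/4}e^{-bt}$. By Duhamel's formula,
\[
|\langle u(t),h\rangle|\leq\|u_{\rm in}\|_2+M\|\nabla\phi\|_\infty\int_0^\infty\|\mathcal S(s)h\|_\infty\,ds.
\]
The right side does not depend on $K$.

For \eqref{ns}, the vorticity $\omega=\curl u$ vanishes on $\partial\Omega$ and solves
\[
\partial_t\omega+(AV+u)\cdot\nabla\omega+Au\cdot\nabla\curl V=\Delta\omega+\curl(n\nabla\phi).
\]
The term $u\cdot\nabla\curl V$ is zero in the first case. In the channel it is a constant multiple of $u_2$. There $u=\nabla^\perp\psi$ with $\psi$ constant on each wall, so $\int\omega u_2=\pm\int\Delta\psi\,\partial_1\psi=0$. In both cases
\[
\frac d{dt}\|\omega\|_2^2+\|\nabla\omega\|_2^2\leq\|n\|_2^2,
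\]
and hence $\|\omega\|_2\leq\|\curl u_{\rm in}\|_2+CK$. If $\Omega$ is simply connected, then $\Pi=0$. In the channel $\Pi u=(|\Omega|^{-1}\int u_1,0)$. This is conserved, because $\int_\T u_2\,dx_1=0$ for every $x_2$ and $\partial_2u_1=0$ on the walls. Finally, $\|u\|_2\leq C\|\omega\|_2+\|\Pi u\|_2$.\qed

\begin{thebibliography}{99}
\bibitem{Ali} Alikakos N.D. (1979). $L^p$ bounds of solutions of reaction-diffusion equations. Comm. Partial Differential Equations, 4, 827-868.
\bibitem{BCG} Bedrossian J., Coti Zelati M. and Glatt-Holtz N. (2015). Invariant measures for passive scalars in the small noise inviscid limit. arXiv:1505.07356.
\bibitem{BH} Bedrossian J. and He S. (2017). Suppression of blow-up in Patlak-Keller-Segel via shear flows. SIAM J. Math. Anal., 49, 4722-4766.
\bibitem{BHN} Berestycki H., Hamel F. and Nadirashvili N. (2005). Elliptic eigenvalue problems with large drift and applications to nonlinear propagation phenomena. Comm. Math. Phys., 253, 451-480.
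\bibitem{BKNR} Berestycki H., Kiselev A., Novikov A. and Ryzhik L. (2010). The explosion problem in a flow. J. Anal. Math., 110, 31-65.
\bibitem{BCC} Blanchet A., Carlen E.A. and Carrillo J.A. (2012). Functional inequalities, thick tails and asymptotics for the critical mass Patlak-Keller-Segel model. J. Funct. Anal., 262, 2142-2230.
\bibitem{BDP} Blanchet A., Dolbeault J. and Perthame B. (2006). Two-dimensional Keller-Segel model: optimal critical mass and qualitative properties of the solutions. Electron. J. Differential Equations, No. 44.
\bibitem{BG} Boccardo L. and Gallou\"et T. (1989). Non-linear elliptic and parabolic equations involving measure data. J. Funct. Anal., 87, 149-169.
\bibitem{BM} Brezis H. and Merle F. (1991). Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions. Comm. Partial Differential Equations, 16, 1223-1253.
\bibitem{CCWZ} Chen X., Cui S., Wang W. and Zhang Y. (2026). Blow-up suppression for the 2D parabolic-parabolic Patlak-Keller-Segel-Navier-Stokes system. arXiv:2610.41507.
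\bibitem{CKRZ} Constantin P., Kiselev A., Ryzhik L. and Zlato\v s A. (2008). Diffusion and mixing in fluid flow. Ann. of Math., 168, 643-674.
\bibitem{CWWW} Cui S., Wang L., Wang W. and Wei J. (2025). On the sharp critical mass threshold for the 3D Patlak-Keller-Segel-Navier-Stokes system via Couette flow. arXiv:2506.10578.
\bibitem{CW} Cui S. and Wang W. (2023). Suppression of blow-up in multi-species Patlak-Keller-Segel-Navier-Stokes system via the Poiseuille flow in a finite channel. arXiv:2311.18519.
\bibitem{DD} Del Pino M. and Dolbeault J. (2002). Best constants for Gagliardo-Nirenberg inequalities and applications to nonlinear diffusions. J. Math. Pures Appl., 81, 847-875.
\bibitem{EG} Evans L.C. and Gariepy R.F. (1992). Measure Theory and Fine Properties of Functions. CRC Press.
\bibitem{FSW} Feng Y., Shi B. and Wang W. (2022). Dissipation enhancement of planar helical flows and applications to three-dimensional Kuramoto-Sivashinsky and Keller-Segel equations. J. Differential Equations, 313, 420-449.
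\bibitem{FW} Freidlin M.I. and Wentzell A.D. (2012). Random Perturbations of Dynamical Systems, 3rd ed. Springer.
\bibitem{HKY} Hu Z., Kiselev A. and Yao Y. (2023). Suppression of chemotactic singularity by buoyancy. arXiv:2305.01036.
\bibitem{IXZ} Iyer G., Xu X. and Zlato\v s A. (2021). Convection-induced singularity suppression in the Keller-Segel and other non-linear PDEs. Trans. Amer. Math. Soc., 374, 6039-6058.
\bibitem{KS} Keller E.F. and Segel L.A. (1970). Initiation of slime mold aggregation viewed as an instability. J. Theoret. Biol., 26, 399-415.
\bibitem{KX} Kiselev A. and Xu X. (2016). Suppression of chemotactic explosion by mixing. Arch. Ration. Mech. Anal., 222, 1077-1112.
\bibitem{LXX} Li H., Xiang Z. and Xu X. (2025). Suppression of blow-up in Patlak-Keller-Segel-Navier-Stokes system via the Poiseuille flow. J. Differential Equations, 434, 113301.
\bibitem{Loj} {\L}ojasiewicz S. (1964). Triangulation of semi-analytic sets. Ann. Scuola Norm. Sup. Pisa, 18, 449-474.
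\bibitem{Nag} Nagai T. (2001). Blowup of nonradial solutions to parabolic-elliptic systems modeling chemotaxis in two-dimensional domains. J. Inequal. Appl., 6, 37-55.
\bibitem{NSY} Nagai T., Senba T. and Yoshida K. (1997). Application of the Trudinger-Moser inequality to a parabolic system of chemotaxis. Funkcial. Ekvac., 40, 411-433.
\bibitem{Pat} Patlak C.S. (1953). Random walk with persistence and external bias. Bull. Math. Biophys., 15, 311-338.
\bibitem{Tem} Temam R. (2001). Navier-Stokes Equations: Theory and Numerical Analysis. AMS Chelsea.
\bibitem{LW} Wang L. (2026). Blow-up suppression for the Patlak-Keller-Segel-Navier-Stokes system by Taylor-Couette flow outside a disk. arXiv:2611.25442.
\bibitem{Wei} Wei D. (2021). Diffusion and mixing in fluid flow via the resolvent estimate. Sci. China Math., 64, 507-518.
\bibitem{ZZZ} Zeng L., Zhang Z. and Zi R. (2021). Suppression of blow-up in Patlak-Keller-Segel-Navier-Stokes system via the Couette flow. J. Funct. Anal., 280, 108967.
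\end{thebibliography}
\end{document}
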